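\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\imaj}{imaj}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Counting permutations by congruence classes\\ of pattern occurrences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For permutations $\sigma$ and $w$, let $X_\sigma(w)$ be the number of occurrences of the pattern $\sigma$ in $w$. We determine the limiting joint distribution on $S_n$, modulo any integer, of all the $X_\sigma$ of bounded length together with $\maj w$ and $\maj w^{-1}$. The two major indices and the counts of the Lyndon patterns become independent and uniform, even for moduli that grow like a power of $n$. Every other count is an integer-valued polynomial in $n$ and the Lyndon counts. We then prove a local limit theorem for each individual pattern. In particular, a pattern of length $k\ge2$ is asymptotically equidistributed modulo $m$ exactly when $m=o(n^{k-1/2})$. Finally, we show that for large $n$ every integer vector of Lyndon counts whose densities stay inside the feasible region comes from a permutation, and we obtain the asymptotic number of distinct pattern profiles. The proofs combine commutators of signed point configurations with decoupling.
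\end{abstract}

\section{Introduction}

For a permutation $w=w_1w_2\ldots w_n$ in the symmetric group $S_n$, write $|w|=n$ for its length, $\maj w$ for the sum of the indices $i$ with $w_i>w_{i+1}$, and $\imaj w=\maj w^{-1}$. Given a second permutation $\sigma$, called a \emph{pattern}, put
$$
X_\sigma(w):=\#\{\text{subsequences of $w$ in the same relative order as }\sigma\}.
$$
Thus $X_{21}$ is the inversion number. The vector $(X_\sigma(w))_{|\sigma|\le k}$ is the \emph{$k$-profile} of $w$.

Barcelo, Sagan and Sundaram~\cite{bss} showed by a bijection that $\maj$ and $\imaj$ are exactly uniform and independent modulo two coprime integers not exceeding $n$. Their first step, which rests on~\cite{fs}, is to replace $\maj$ by $X_{21}$. We ask how far this independence extends when all the other $X_\sigma$ are added. Pattern counts satisfy identities such as
$$
(n-2)X_{21}=X_{132}+X_{213}+2X_{231}+2X_{312}+3X_{321},
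$$
so we must begin by choosing coordinates.

The direct sum $\sigma\oplus\tau$ consists of $\sigma$ followed by a copy of $\tau$ on larger values. Each permutation is uniquely a direct sum of indecomposable ones, its \emph{components}, and so can be read as a word in them. Fix a total order on the indecomposable permutations in which $1$ comes first. A nonempty permutation is \emph{Lyndon} if its word is lexicographically smaller than each of its nontrivial rotations. Let $L_k$ be the set of Lyndon permutations of lengths $2,\ldots,k$. For instance, $L_3=\{21,132,231,312,321\}$.

\begin{theorem}\label{main}
Fix $k\ge2$ and $\ep,A>0$. Choose positive integers $m,m'\le n^{1-\ep}$ and $m_\ell\le n^{|\ell|/2-\ep}$ for $\ell\in L_k$. For any integers $i,i',i_\ell$, the number of $w\in S_n$ with
$$
\maj w\equiv i\ (\mathrm{mod}\ m),\quad \imaj w\equiv i'\ (\mathrm{mod}\ m'),\quad
X_\ell(w)\equiv i_\ell\ (\mathrm{mod}\ m_\ell)\ \text{ for all }\ell\in L_k
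$$
is
$$
\frac{n!}{mm'\prod_\ell m_\ell}\left(1+O(n^{-A})\right).
$$
The implied constant depends only on $k$, $\ep$ and $A$.
\end{theorem}

No coprimality is assumed. The theorem determines the law of the entire $k$-profile modulo a fixed integer: all values that occur do so with asymptotically the same frequency (Corollary~\ref{uniform}). For the pair $(\maj,\imaj)$ alone, exact results come from the generating functions of Gordon~\cite{gor} and Roselle~\cite{ros}; see~\cite{bms,brs,bss}. No comparable formula is available for general patterns. The closest precedent is the theorem of Kolaitis and Kopparty~\cite{kk} that the counts of connected subgraphs in a random graph are jointly equidistributed modulo a prime.

For one pattern at a time we can pass from congruence classes to individual values. Let $\mu_n$ and $s_n$ be the mean and standard deviation of $X_\sigma$ on $S_n$. If $|\sigma|=k\ge2$, then $s_n$ has order $n^{k-1/2}$.

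\begin{theorem}\label{llt}
Let $\sigma$ be any pattern of length at least $2$, and let $\ep>0$. Uniformly in the integer $x$,
$$
\#\{w\in S_n:X_\sigma(w)=x\}
=\frac{n!}{s_n\sqrt{2\pi}}\left(\exp\Big(-\frac{(x-\mu_n)^2}{2s_n^2}\Big)+O(n^{-1/2+\ep})\right).
$$
\end{theorem}

The central limit theorem for $X_\sigma$ is due to B\'ona~\cite{bon}. It was extended and refined in~\cite{ez,fmn,hof,jnz}. To our knowledge, a limit theorem for individual values was known only for patterns of length $2$, where the generating function factors; see for example~\cite{cjz}. For subgraph counts, theorems of this kind were proved by Gilmer and Kopparty~\cite{gk}, Berkowitz~\cite{ber}, and Sah and Sawhney~\cite{ss}. Our estimates also give the exact range of moduli for which a single pattern, or all Lyndon patterns together, are equidistributed (Corollary~\ref{sharp}).

Our last result concerns all profiles, including the atypical ones. For $x\in\Z^{L_k}$ and a given $n$, put $\hat x=(x_\ell/n^{|\ell|})_\ell$. The \emph{feasible region} $F_k\subset\R^{L_k}$ is the compact set of limits of the vectors $(X_\ell(w)/|w|^{|\ell|})_\ell$ along sequences with $|w|\to\infty$. Let $D_k=\sum_{\ell\in L_k}|\ell|$, so that $D_2=2$ and $D_3=14$.

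\begin{theorem}\label{hasse}
Fix $k\ge2$.
\begin{enumerate}
\item[(a)] Let $B$ be a compact subset of the interior of $F_k$. For all large $n$, every $x\in\Z^{L_k}$ with $\hat x\in B$ equals $(X_\ell(w))_\ell$ for some $w\in S_n$.
\item[(b)] The number of distinct $k$-profiles in $S_n$ is $(\vol F_k+o(1))\,n^{D_k}$, and $\vol F_k>0$.
\end{enumerate}
\end{theorem}

Garbe, Kr\'al', Malekshahian and Penaguiao~\cite{gkmp} proved that the feasible region has dimension $|L_k|$. Theorem~\ref{hasse} strengthens this from limiting densities to exact counts.

Section~\ref{prelim} collects our tools, and the next three sections prove the three theorems in turn. We do not prove a joint local limit theorem for the whole profile. Such a theorem would have to take a different form, because for $k\ge3$ the profile fluctuates on several scales and some of the limits are not Gaussian~\cite{ez,jnz}.

\section{Preliminaries}\label{prelim}

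Write $e(t)=\exp(2\pi\sqrt{-1}\,t)$, and let $\|t\|$ be the distance from $t$ to $\Z$. We put $N=\lceil\log^2n\rceil$ throughout. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$, and an event is \emph{almost certain} if its complement has negligible probability. We assume that $n$ is large. The letters $c,C$ denote positive constants, which may depend on the fixed parameters.

We use two standard facts about Lyndon words~\cite[Theorems 5.1 and 6.1]{reu}. First, the standard Lie bracketing of a Lyndon word expands as that word plus an integer combination of larger rearrangements of it. Second, every word is a nonincreasing product of Lyndon words, and it is the largest word in the shuffle of those factors. The following lemma is due to Vargas~\cite{var}; we include its short proof.

\begin{lemma}\label{poly}
Each $X_\sigma$ is a polynomial with rational coefficients in the $X_\ell$ with $\ell$ Lyndon, including $X_1=n$. If $X_\ell$ is given weight $|\ell|$, this polynomial has weighted degree at most $|\sigma|$.
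\end{lemma}
\begin{proof}
Let $\sigma=\ell_1\oplus\cdots\oplus\ell_t$ be the nonincreasing Lyndon factorization. Then $\prod_iX_{\ell_i}=\sum_\rho c_\rho X_\rho$, where $c_\rho$ counts the ways to cover $\rho$ by one occurrence of each $\ell_i$. In particular $c_\sigma>0$.

Suppose $c_\rho>0$. Then $|\rho|\le|\sigma|$. Each component of an occurrence lies inside one component of $\rho$, so $\rho$ has at most as many components as $\sigma$. If equality holds in both comparisons, then $\rho$ is a shuffle of the words $\ell_i$, and so is lexicographically at most $\sigma$. Now solve for $X_\sigma$ and use induction on length, then number of components, then lexicographic order.
\end{proof}

We next build configurations that detect one Lyndon pattern at a time. A finite set of points in the plane, no two sharing a coordinate, determines a permutation. A \emph{configuration} $\Gamma$ on a color set $I$ is such a set in which every point has a color in $I$ and a sign. For $J\subseteq I$, a \emph{transversal} of $J$ is a choice of one point of each color in $J$. It determines a permutation whose entries are labeled by $J$, and its sign is the product of the signs of its points. Let $\Gamma_J$ be the signed formal sum of these labeled permutations, with $\Gamma_\emptyset$ the empty permutation. Placing $\Gamma'$ above and to the right of $\Gamma$ gives a configuration $\Gamma\oplus\Gamma'$ with
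\begin{equation}\label{sum}
(\Gamma\oplus\Gamma')_J=\sum_{H\subseteq J}\Gamma_H\oplus\Gamma'_{J\setminus H},
\end{equation}
where $\oplus$ is extended bilinearly.

Call $\Gamma$ a \emph{gadget} if $\Gamma_J=0$ for every nonempty proper subset $J$ of $I$. This is an analogue of a Brunnian word in a free group. The \emph{value} of the gadget is $\Gamma_I$ with the labels erased. For example, the permutation $2134$ with colors $1,2,1,2$ and signs $+,+,-,-$ is a gadget of value $21-12$. In a gadget with at least two colors, each color has equally many points of the two signs. By \eqref{sum}, gadgets have the following property.
\begin{quote}
$(*)$ In a direct sum of copies of a gadget $\Gamma$, consider the transversals of $I$ that take color $i$ from copy $j_i$ for each $i$. Their signed sum is $\Gamma_I$ if all the $j_i$ are equal, and is $0$ otherwise.
\end{quote}

\begin{lemma}\label{gadget}
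For each Lyndon permutation $\ell$ there is a gadget with $|\ell|$ colors in whose value $\ell$ has coefficient $1$ and every other Lyndon permutation has coefficient $0$.
\end{lemma}
\begin{proof}
Reversing the signs of one color in a gadget $\Gamma$ gives a gadget $\Gamma^-$ with $\Gamma^-_I=-\Gamma_I$. The direct sum of gadgets on the same colors is a gadget, and the values add. If $\Gamma,\Gamma'$ are gadgets on disjoint color sets $I,I'$, then \eqref{sum} shows that the \emph{commutator} $\Gamma\oplus\Gamma'\oplus\Gamma^-\oplus\Gamma'^-$ is a gadget on $I\cup I'$ whose top term is
$$
\Gamma_I\oplus\Gamma'_{I'}-\Gamma'_{I'}\oplus\Gamma_I .
$$

Let $\tau$ be indecomposable. Start with its diagram $\Gamma$, with distinct colors and positive signs. If this is not a gadget, choose a smallest nonempty proper $J$ with $\Gamma_J\ne0$. The points with colors in $J$ form a gadget $\Lambda$ on $J$. Replace $\Gamma$ by $\Gamma\oplus\Lambda^-$. This makes $\Gamma_J$ zero, changes $\Gamma_H$ only when $H\supseteq J$, and adds only decomposable permutations to $\Gamma_I$. After finitely many steps we have a gadget whose value is $\tau$ plus a combination of decomposable permutations.

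Now take commutators of these gadgets according to the standard bracketing of $\ell$. The resulting value is $\ell$, plus lexicographically larger words with the same number of components, plus words with more components. So the matrix of Lyndon coefficients of these values, for a fixed length, is unitriangular. Its inverse has integer entries, and sums and sign changes give the required gadgets.
\end{proof}

Here is the exponential sum estimate to which every argument will be reduced. Repeated use of the Cauchy--Schwarz inequality in this way goes back to Weyl and to~\cite{bns}, and we take the treatment of the remainder by Taylor expansion from~\cite{ber}. For $a\notin\Z$ put
$$
M_r(a)=\max\left(1,\left\lfloor\tfrac1{10}\|a\|^{-2/r}\right\rfloor\right).
$$

\begin{lemma}\label{weyl}
Let $1\le r\le k$ and suppose $M=M_r(a)\le n$. Let $\xi_{ijt}$, for $i\le r$, $j\le N$, $t\le M$, be independent and uniform on $\{\pm\frac12\}$, and call $i$ the color of $\xi_{ijt}$. Let $f$ be a real multilinear polynomial of degree at most $k$ in these variables. Write the sum of the terms of $f$ that involve all $r$ colors as
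$$
a\sum_{j=1}^N\prod_{i=1}^r\Big(\sum_{t=1}^M\xi_{ijt}\Big)+R .
$$
Then $\E\, e(f)$ is negligible, uniformly in $a$ and $f$, in each of the following cases.
\begin{enumerate}
\item[(i)] $R=0$.
\item[(ii)] $|a|\le\frac12$, the coefficients of $R$ in degree $r$ are $O(|a|n^{-c})$, and those in each degree $d>r$ are $O(|a|n^{r-d+1/4})$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (ii) we have $|a|M^{r/2}\le1$. The monomials are orthogonal, and at most $(rNM)^d$ have degree $d$. So the $L^2$ norm of $R$ is $O(N^k(n^{-c}+n^{-1/4}))$. In both cases, then, it is at most $n^{-\delta}$ for a fixed $\delta>0$.

Let $\xi'$ be an independent copy of $\xi$. Let $\Delta=\prod_i(1-T_i)$, where $T_i$ replaces the variables of color $i$ by their copies. Applying Cauchy--Schwarz once for each color gives $|\E\, e(f)|^{2^r}\le\E\, e(\Delta f)$. Since $\Delta$ kills every term that misses a color,
$$
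\Delta f=a\sum_jW_j+\Delta R,\qquad W_j=\prod_i\sum_t(\xi_{ijt}-\xi'_{ijt}).
$$
The $W_j$ are independent, identically distributed and integer-valued.

Put $\psi=\E\, e(aW_1)$. Conditioning on all colors but one shows that $\psi\ge0$. We claim that $1-\psi$ is bounded below by a positive constant. If $\|a\|>10^{-r/2}$, then $M=1$ and $1-\psi=2^{-r}(1-\cos2\pi a)$. Otherwise $v=\|a\|^2(M/2)^r$ lies between $40^{-r}$ and $20^{-r}$. We have $\E W_1^2=(M/2)^r$ and $\E W_1^4\le3^r(M/2)^{2r}$. The inequality $1-\cos u\ge u^2/2-u^4/24$ therefore gives
$$
1-\psi\ge2\pi^2v-\tfrac23\pi^43^rv^2\ge 9v,
$$
which proves the claim.

Fix an integer $h\ge2$, and replace $e(\Delta R)$ by its Taylor polynomial of degree $h-1$. The hypercontractive inequality~\cite[Theorem 9.21]{odo} says that $\|g\|_{L^h}\le(h-1)^{k/2}\|g\|_{L^2}$ for a polynomial $g$ of degree at most $k$ in independent signs. So the expected error is $O(n^{-\delta h})$. The Taylor polynomial is a combination of monomials whose coefficients have total absolute value $n^{O(1)}$. Each monomial involves at most $kh$ of the indices $j$. By independence, its product with $e(a\sum_jW_j)$ has expectation at most $\psi^{N-kh}$ in absolute value, and this is negligible. Since $h$ is arbitrary, the lemma follows.
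\end{proof}

It remains to find the variables $\xi_{ijt}$ inside a random permutation. A uniform element of $S_n$ is the permutation determined by $n$ independent uniform points of $[0,1]^2$. Fix $0<\gamma<\frac12$ and positive integers $p_1,\ldots,p_r$. For each $i\le r$ and $j\le N$, reserve $\lfloor n^{1-\gamma}\rfloor$ groups of $p_i$ points, said to be of \emph{kind} $(i,j)$. The other points form the \emph{background}.

Sample every group twice, independently, obtaining a positive and a negative version. Then let an independent uniform $\xi\in\{\pm\frac12\}$ decide by its sign which version is used. The resulting permutation is still uniform. After looking at the sampled points, but not at the $\xi$'s, we will select $M$ groups of each kind, called \emph{switches}. We condition on the sampled points and on the $\xi$'s of all other groups. Any permutation statistic is then a multilinear polynomial in the variables $\xi_{ijt}$ of the switches.

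For $\sigma\in S_k$ and $d\le k$, let $K_\sigma(z_1,\ldots,z_d)$ be the probability that the points $z_1,\ldots,z_d$, together with $k-d$ independent uniform points, form $\sigma$.

\begin{lemma}\label{coef}
Let $\sigma\in S_k$. As a polynomial in the switch variables, $X_\sigma$ has degree at most $k$, and its coefficients in degree $d$ are $O(n^{k-d})$. Almost certainly, for every $d\le k$ and every set of $d$ switches, the corresponding coefficient is
$$
\binom n{k-d}\Big(\sum\sgn(z_1)\cdots\sgn(z_d)\,K_\sigma(z_1,\ldots,z_d)+O(Nn^{-\gamma})\Big).
$$
The sum is over all choices of one sampled point from each of the $d$ switches, and $\sgn(z)$ is the sign of the version containing $z$. For $d=k$ the formula always holds, with no error term.
\end{lemma}
\begin{proof}
The indicator that a switch point $z$ is used equals $\frac12+\sgn(z)\xi$. Expand $X_\sigma$ as a sum over the $k$-sets of sampled points that form $\sigma$. A set contributes to the given coefficient only if it meets all $d$ switches, and its contribution has absolute value at most $1$. If it consists of one point from each of these switches and $k-d$ background points, it contributes the product of the signs. There are no other contributing sets when $d=k$, and there are $O(n^{k-d}Nn^{-\gamma})$ in general.

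For given $z_1,\ldots,z_d$, the number of completions by background points changes by $O(n^{k-d-1})$ when one background point is moved. By the bounded differences inequality, it is almost certainly within $n^{k-d-1/2}\log n$ of its mean. That mean is $\binom n{k-d}(K_\sigma(z_1,\ldots,z_d)+O(Nn^{-\gamma}))$. A union bound over the $d$-tuples of reserved points finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}

The major index depends on adjacency, so we need some control over the neighbors of the switch points. The background points cut the square into vertical strips. Call a strip \emph{rising} if the background points on its left and right edges have heights below $\frac13$ and above $\frac23$, respectively. Call it \emph{falling} if the reverse holds. Define rising and falling horizontal strips by exchanging the coordinates.

Let $\Gamma$ be a gadget of nonzero value with colors $1,\ldots,r$, where $r\ge2$, and let $p_i$ be its number of positive points of color $i$. Draw the direct sum of $N$ copies of $\Gamma$ inside $[\frac13,\frac23]^2$. Enlarge each point to a square \emph{cell} of side $c/N$, so that the cells have disjoint projections on both axes. A group of kind $(i,j)$ is \emph{placed} if its positive version has one point in each positive cell of color $i$ in copy $j$, and its negative version has one point in each such negative cell.

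Assign to each color a vertical and a horizontal type, rising or falling. A placed group is \emph{good} if each of its points lies in a vertical and a horizontal strip of the assigned types, and no other sampled point lies in the interior of either strip.

\begin{lemma}\label{good}
Almost certainly there are at least $n^{1-2\gamma}$ good groups of each kind.
\end{lemma}
\begin{proof}
Almost certainly every strip has width at most $N/n$. Given the first coordinates of the background points, each interior vertical strip is rising with probability $\frac19$, and these events are independent for alternate strips. Apply Hoeffding's inequality to the odd and to the even strips. It shows that almost certainly the rising strips cover at least a tenth of the width of every cell. The same is true of falling strips and of horizontal strips.

Condition on such a background, and let $p=\max p_i$. The groups independently have probability at least $cN^{-4p}$ of being placed in strips of the assigned types. So almost certainly at least $cn^{1-\gamma}N^{-4p}$ of each kind are so placed.

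Finally, reveal the $O(Nn^{1-\gamma})$ reserved points one at a time. Each has conditional probability $O(N^2n^{-\gamma})$ of sharing a strip with an earlier one. So almost certainly only $O(N^3n^{1-2\gamma})$ groups are spoiled in this way, and the lemma follows.
\end{proof}

Suppose that all switches are good, and let $1_z$ indicate that the switch point $z$ is used. Inserting $z$ in a rising vertical strip neither creates nor destroys a descent. Inserting it in a falling strip keeps the descent at its left neighbor and creates one at $z$. The position of any point is a constant plus the sum of $1_z$ over the switch points to its left. Therefore
\begin{equation}\label{maj}
\maj=\sum_{z'}\ \sum_{z\text{ left of }z'}1_z1_{z'}+(\text{terms of degree at most }1),
\end{equation}
where $z,z'$ are switch points and $z'$ lies in a falling vertical strip. Exchanging the coordinates gives the corresponding formula for $\imaj$.

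\begin{proposition}\label{minor}
Let $0<\ep<\frac12$ and let $f=\theta\maj+\theta'\imaj+\sum_{\ell\in L_k}\theta_\ell X_\ell$, with real coefficients. The mean of $e(f)$ over $S_n$ is negligible, uniformly in the coefficients, in each of the following cases.
\begin{enumerate}
\item[(a)] For some $\ell$ we have $\|\theta_\ell\|\ge n^{-|\ell|/2+\ep}$, and $\theta_{\ell'}=0$ whenever $|\ell'|>|\ell|$.
\item[(b)] Every $\theta_\ell$ is zero, and $\max(\|\theta\|,\|\theta'\|)\ge n^{-1+\ep}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Take $\gamma=\ep/k$. In case (a), let $r=|\ell|$ and $a=\theta_\ell$. Use the gadget of Lemma~\ref{gadget}, with all types rising. Since $M_r(a)\le n^{1-2\gamma}$, Lemma~\ref{good} almost certainly supplies $M_r(a)$ good switches of each kind. By \eqref{maj}, $\maj$ and $\imaj$ have degree at most $1$. By Lemma~\ref{coef}, patterns shorter than $\ell$ have degree less than $r$. So only patterns of length $r$ give terms involving all colors.

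Consider one switch of each color, of kinds $(i,j_i)$. By Lemma~\ref{coef} and $(*)$, the corresponding coefficient of $f$ is $\theta_\ell$ if all the $j_i$ are equal, and is $0$ otherwise. Thus Lemma~\ref{weyl}(i) applies to the conditional expectation of $e(f)$. Averaging over the conditioning proves (a).

In case (b) we may assume $\|\theta\|\ge n^{-1+\ep}$, by passing to inverse permutations if necessary. Let $r=2$ and $a=\theta$. Use the commutator of two single points, which reads $1^+2^+1^-2^-$ from left to right. Give color $2$ the falling vertical type, and make the other three types rising. Then $\imaj$ has degree at most $1$. By \eqref{maj}, the coefficient in $\maj$ for switches of kinds $(1,j)$ and $(2,j')$ is the signed number of pairs of their points with color $1$ on the left. This is $1-1+1=1$ if $j=j'$, and is $0$ otherwise. So Lemma~\ref{weyl}(i) applies again.
\end{proof}

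\begin{proof}[Proof of Theorem~\ref{main}]
We may assume $\ep<\frac12$. Expand the indicator of the congruences in additive characters, with all frequencies taken in $[0,1)$. The trivial character gives the main term. If a character has some $\theta_\ell\ne0$, choose a longest such $\ell$. Then $\|\theta_\ell\|\ge1/m_\ell$, and Proposition~\ref{minor}(a) applies. The other nontrivial characters are covered by Proposition~\ref{minor}(b). There are $n^{O(1)}$ characters, so the sum of these negligible terms is negligible.
\end{proof}

We now pass from the Lyndon counts to the full profile. Work in the ring of formal combinations of permutations under $\oplus$, setting permutations of length greater than $k$ equal to zero. The profile $P(w)=\sum_\sigma X_\sigma(w)\sigma$ satisfies
\begin{equation}\label{mult}
P(u\oplus v)=P(u)\oplus P(v).
\end{equation}
Let $G_k=\Z^{\{1\}\cup L_k}$. Say that $x\in G_k$ is \emph{attained} by $w$ if $x_1=|w|$ and $x_\ell=X_\ell(w)$ for all $\ell\in L_k$. Lemma~\ref{poly} gives a polynomial map $\Phi=\sum_\sigma\Phi_\sigma\sigma$ with $\Phi(x)=P(w)$ in this situation, and with $\Phi_\ell(x)=x_\ell$ for Lyndon $\ell$.

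\begin{lemma}\label{group}
The polynomials $\Phi_\sigma$ take integer values on $G_k$. There is a group law $*$ on $G_k$, with identity $0$, such that $\Phi(x*y)=\Phi(x)\oplus\Phi(y)$. The $\ell$th coordinates of $x*y$ and of $x^{-1}$ are polynomials of weighted degree at most $|\ell|$, and $(x*y)_\ell-x_\ell-y_\ell$ depends only on coordinates indexed by shorter permutations.
\end{lemma}
\begin{proof}
By Theorem~\ref{main}, the attained vectors meet every congruence class of $G_k$ modulo every integer. Taking the modulus to be a common denominator of the coefficients of $\Phi$ proves the first statement. Taking it to be a large prime shows that no nonzero polynomial with rational coefficients vanishes on all attained vectors.

Define $(x*y)_\ell=\sum_{\sigma\oplus\tau=\ell}\Phi_\sigma(x)\Phi_\tau(y)$. By \eqref{mult}, the identity $\Phi(x*y)=\Phi(x)\oplus\Phi(y)$ holds for attained $x,y$, and hence for all $x,y$. Since $\Phi$ is injective, $*$ is associative. The formula for $*$ has the stated triangular form, so inverses are found by solving for the coordinates in order of length.
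\end{proof}

\begin{corollary}\label{uniform}
Fix $k$ and $m$. On $S_n$, any two values taken modulo $m$ by the triple consisting of the $k$-profile, $\maj$ and $\imaj$ have frequencies whose ratio is $1+O(n^{-A})$, for every $A$.
\end{corollary}
\begin{proof}
Let $d$ be a common denominator for $\Phi$. Fix $x_1=n$, and reduce $x_\ell$ modulo $m_\ell=md^{k-|\ell|+1}$. These residues determine $\Phi(x)$ modulo $m$. By Theorem~\ref{main}, it is enough to show that each value of $\Phi$ modulo $m$ comes from the same number of residue vectors. Given $x,x'$ with first coordinate $n$, consider left multiplication by $x'*x^{-1}$. It is well defined on residue vectors by our choice of moduli, and it permutes them because it is triangular. It carries the fiber containing $x$ onto the fiber containing $x'$.
\end{proof}

\section{The case of a single pattern}

Gadgets with $k$ colors detect frequencies down to about $n^{-k/2}$, whereas Theorem~\ref{llt} requires us to reach $n^{-k+1/2}$. We close the gap by using fewer colors and letting the background supply the rest of each occurrence. Placing the switches at the left edge of the square will force them to act as the first entries of the pattern.

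\begin{proposition}\label{single}
Let $\sigma\in S_k$ with $k\ge2$, and let $0<\ep<\frac12$. Then $\E\, e(\theta X_\sigma)$ is negligible, uniformly for $n^{-k+1/2+\ep}\le|\theta|\le\frac12$.
\end{proposition}
\begin{proof}
Put $\beta=\ep/10$. We treat two ranges of $\theta$.

\emph{First suppose $|\theta|\ge n^{-k+1+\beta}$.} For $2\le r\le k$, let $\kappa_r$ be the probability that the numbers $\sigma_1/(k+1),\ldots,\sigma_r/(k+1)$, followed by $k-r$ independent uniform numbers in $[0,1]$, are in the same relative order as $\sigma$. Then $\kappa_r>0$ and $\kappa_k=1$. Choose the least $r\ge2$ for which
$$
a=\theta\kappa_r\binom n{k-r}
$$
has absolute value at most $\frac12$. If $r\ge3$, minimality gives $|a|\ge c/n$. If $r=2$, then $|a|\ge cn^{-1+\beta}$. In either case $M_r(a)=O(n^{1-\beta})$.

Let $\Gamma$ be the iterated commutator $[\ldots[[1,2],3],\ldots,r]$ of single points. Its points form an increasing chain, so we may view it as a signed word in the colors. The word $12\ldots r$ has coefficient $1$ in its top term. Let $p_i$ be its number of positive points of color $i$. Put $p=\max p_i$, $\gamma=\beta/(8p+4)$ and $\eta=n^{-\gamma}$.

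Write $N$ copies of this signed word from left to right, giving the letters consecutive subintervals of $[0,\eta]$ of equal length. The cell of a letter of color $i$ is the product of its subinterval with
$$
\Big[\frac{\sigma_i}{k+1},\ \frac{\sigma_i}{k+1}+\eta\Big].
$$
Define placed groups using these cells. Each group is placed with probability at least $(c\eta^2/N)^{2p}$. So almost certainly there are at least $n^{1-\beta/2}$ placed groups of each kind, and we select $M_r(a)$ of them as switches.

Let $z_i=(x_i,y_i)$ lie in a cell of color $i$, for $i\le r$. We claim that
$$
K_\sigma(z_1,\ldots,z_r)=\kappa_r\,\mathbf 1(x_1<\cdots<x_r)+O(\eta).
$$
Except with probability $O(\eta)$, the other $k-r$ points lie to the right of all the cells and outside their horizontal bands. The $z_i$ must then be the first $r$ points of the occurrence. Their heights are ordered like $\sigma_1,\ldots,\sigma_r$, so this requires $x_1<\cdots<x_r$. The claim now follows from the definition of $\kappa_r$.

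By Lemma~\ref{coef} and $(*)$, the coefficient of $\theta X_\sigma$ for switches of kinds $(1,j_1),\ldots,(r,j_r)$ is $a\,\mathbf 1(j_1=\cdots=j_r)+O(|a|N\eta)$. The coefficients in degree $d>r$ are $O(|a|n^{r-d})$. So Lemma~\ref{weyl}(ii) applies.

\emph{Now suppose $|\theta|<n^{-k+1+\beta}$.} For one point $z=(x,y)$, the function $K_\sigma(z)$ is a polynomial in $x$ and $y$. It is not constant, because at $x=0$ it is a positive multiple of $y^{\sigma_1-1}(1-y)^{k-\sigma_1}$. By continuity there are points $z^+,z^-$ with $K_\sigma(z^+)-K_\sigma(z^-)=n^{-2\beta}$.

Take $r=p_1=1$ and $\gamma=3\beta$. Call a group placed if its positive and negative versions are within distance $n^{-\gamma}$ of $z^+$ and $z^-$, respectively. Almost certainly there are at least $cn^{1-15\beta}$ placed groups of each kind. Put
$$
a=\theta n^{-2\beta}\binom n{k-1}.
$$
Then $cn^{-1/2+8\beta}\le|a|\le n^{-\beta}$. So $M_1(a)=O(n^{1-16\beta})$, and there are enough switches. By Lemma~\ref{coef}, each linear coefficient of $\theta X_\sigma$ is $a+O(|a|Nn^{-\beta})$, and the coefficients in degree $d>1$ are $O(|a|n^{1-d+2\beta})$. Lemma~\ref{weyl}(ii) applies once more.
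\end{proof}

\begin{proof}[Proof of Theorem~\ref{llt}]
Let $k=|\sigma|$, and let $z_1,\ldots,z_n$ be independent uniform points. The Hoeffding decomposition of a $U$-statistic~\cite{hoe} gives
$$
X_\sigma-\mu_n=\binom{n-1}{k-1}\sum_{i=1}^n\Big(K_\sigma(z_i)-\frac1{k!}\Big)+Y,\qquad \E Y^2=O(n^{2k-2}).
$$
Since $K_\sigma(z)$ is not constant, $s_n$ has order $n^{k-1/2}$. Moreover, $Z=(X_\sigma-\mu_n)/s_n$ is within $O(n^{-1/2})$ in $L^2$ of a standardized sum of $n$ independent, identically distributed bounded variables. Hence, for all real $t$,
\begin{equation}\label{clt}
\E\, e(tZ)=\exp(-2\pi^2t^2)+O\big((|t|+|t|^3)n^{-1/2}\big).
\end{equation}
Fourier inversion gives
$$
s_n\Pr(X_\sigma=x)=\int_{|t|\le s_n/2}e\Big(-t\,\frac{x-\mu_n}{s_n}\Big)\,\E\, e(tZ)\,dt .
$$
Take $\ep$ small. By Proposition~\ref{single}, the range $|t|>Cn^\ep$ contributes a negligible amount. On the remaining range, \eqref{clt} gives the Gaussian density with error $O(n^{-1/2+4\ep})$. Since $\ep$ is arbitrary, the theorem follows.
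\end{proof}

Say that an integer vector of statistics is \emph{asymptotically equidistributed} modulo $m=m(n)$ if, uniformly, each congruence class receives $1+o(1)$ times its equal share of $S_n$.

\begin{corollary}\label{sharp}
Fix $k\ge2$.
\begin{enumerate}
\item[(a)] For $\sigma\in S_k$, the statistic $X_\sigma$ is asymptotically equidistributed modulo $m$ if and only if $m=o(n^{k-1/2})$.
\item[(b)] The vector $(X_\ell)_{\ell\in L_k}$ is asymptotically equidistributed modulo $m$ if and only if $m=o(n^{3/2})$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $m=o(s_n)$, then \eqref{clt} and Proposition~\ref{single} with $\ep=\frac1{10}$ give
\begin{equation}\label{charsum}
\sum_{0<|h|\le m/2}|\E\, e(hX_\sigma/m)|\le\sum_{h\ne0}\exp(-2\pi^2h^2s_n^2/m^2)+O(n^{-1/10})=o(1).
\end{equation}
If instead $m\ge cs_n$ along a subsequence, then \eqref{clt} keeps $|\E\, e(X_\sigma/m)|$ bounded away from $0$. This proves (a). Taking $\sigma=21$ proves necessity in (b).

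For sufficiency in (b), let $m=o(n^{3/2})$. Consider the nonzero combinations $f=\sum\theta_\ell X_\ell$ with $m\theta_\ell\in\Z$ and $|\theta_\ell|\le\frac12$. Those that involve only $X_{21}$ contribute $o(1)$ in total, by \eqref{charsum}. We must show that $\E\, e(f)$ is negligible for the others. Proposition~\ref{minor}(a) with $\ep=\frac14$ does so unless the longest patterns in $f$ have length $3$ and
$$
n^{-3/2}\le\Theta:=\max_{|\ell|=3}|\theta_\ell|\le n^{-5/4}.
$$
Assume this, and put $K=\sum_{|\ell|=3}\theta_\ell K_\ell$. Take two points with heights $y<y'$ and first coordinates tending to $x$. When their pattern changes from $12$ to $21$, the value of $K$ increases by
\begin{align*}
J(x,y,y')={}&(1-x)\big[y(\theta_{321}-\theta_{231})+(y'-y)(\theta_{312}-\theta_{132})\big]\\
&+x\big[y\theta_{132}+(y'-y)\theta_{231}+(1-y')(\theta_{321}-\theta_{312})\big],
\end{align*}
as one sees from the six possible positions of the third point. Since $J(0,0,0)=0$, this polynomial is constant only if it is zero, and then all four $\theta_\ell$ vanish. So there is a fixed finite set of triples $(x,y,y')$, with all coordinates distinct and in $(0,1)$, among which we can always find two whose values $J_1,J_2$ satisfy $|J_1-J_2|\ge c\Theta$.

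Take a small $\gamma>0$ and put $\eta=n^{-\gamma}$. At the first triple, write $N$ copies of $1^+2^+1^-2^-$ across $[x,x+\eta]$, using the bands $[y,y+\eta]$ for color $1$ and $[y',y'+\eta]$ for color $2$. Do the same at the second triple, with the signs of color $1$ reversed. A placed group of kind $(i,j)$ uses the cells of color $i$ in both $j$th copies, so $p_1=p_2=4$. Put $a=n(J_2-J_1)$. Then $|a|$ has order $n\Theta$, so $|a|\le\frac12$ and $M_2(a)=O(n^{1/2})$. For small $\gamma$ there are almost certainly enough placed groups.

Consider switches of kinds $(1,j)$ and $(2,j')$. Within each copy the signs of each color sum to zero. So pairs of points from different copies contribute $0$ to the coefficient in $X_{21}$, and $O(\Theta\eta)$ to the signed sum of $K$. When $j=j'$, the two common copies contribute $-1$ and $+1$ to the former, and $-J_1+O(\Theta\eta)$ and $J_2+O(\Theta\eta)$ to the latter. Thus $X_{21}$ has no terms involving both colors. By Lemma~\ref{coef}, the coefficient in $f$ is $a\,\mathbf1(j=j')+O(|a|N\eta)$, and the cubic coefficients are $O(|a|/n)$. Lemma~\ref{weyl}(ii) completes the proof.
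\end{proof}

\section{Attainable profiles}

To prove Theorem~\ref{hasse}, we approximate the desired profile and then correct it exactly with a short direct summand. The basic corrections come from Proposition~\ref{minor}.

\begin{lemma}\label{pair}
Let $\ell$ be Lyndon of length $s\ge2$. There are permutations $u_\ell,v_\ell$ of the same length such that $X_\ell(v_\ell)=X_\ell(u_\ell)+1$, while $X_{\ell'}(v_\ell)=X_{\ell'}(u_\ell)$ for every other $\ell'\in L_s$.
\end{lemma}
\begin{proof}
Let $q$ be the probability mass function of $(X_{\ell'})_{\ell'\in L_s}$ on $S_n$, let $\varphi$ be its Fourier transform, and let $q'$ be its translate by $1$ in coordinate $\ell$. By Parseval's identity and Proposition~\ref{minor}(a) with $\ep=\frac14$,
$$
\sum_x(q(x)-q'(x))^2=\int_{[0,1]^{L_s}}|\varphi(\theta)|^2\,|1-e(\theta_\ell)|^2\,d\theta
\le O(n^{-A})+o(1)\sum_xq(x)^2
$$
for every $A$. The support of $q$ has at most $n^{D_s}$ points, so $\sum q(x)^2\ge n^{-D_s}$. If $q$ and $q'$ had disjoint supports, the left side would equal $2\sum q(x)^2$. For large $n$ this is impossible.
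\end{proof}

Let $u[t]$ be obtained from $u$ by replacing each entry with an increasing run of $t$ consecutive values. For example, $21[2]=3412$. Sort the occurrences of $\sigma$ in $u[t]$ by the set of runs that they meet. This gives
\begin{equation}\label{inflate}
X_\sigma(u[t])=t^{|\sigma|}X_\sigma(u)+\sum_{|\rho|<|\sigma|}c_{\sigma\rho}(t)X_\rho(u),
\end{equation}
with coefficients that do not depend on $u$.

\begin{lemma}\label{box}
There are constants $c,C>0$ such that for every large $T$ there is a $y\in G_k$ with $y_1\le CT$ and the following property. Every $y'\in G_k$ with $y'_1=y_1$ and $|y'_\ell-y_\ell|\le cT^{|\ell|}$ for all $\ell\in L_k$ is attained.
\end{lemma}
\begin{proof}
Let $\ell\in L_k$ have length $s$. By Lemma~\ref{poly}, $u_\ell$ and $v_\ell$ have the same $(s-1)$-profile. So, by \eqref{mult} and \eqref{inflate}, replacing a direct summand $u_\ell[t]$ with $v_\ell[t]$ increases $X_\ell$ by $t^s$. It changes no other Lyndon count of length at most $s$.

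Take constants $0<b_2<\cdots<b_k=1$, to be specified below, and let $h_s=\lfloor\log_2(b_sT)\rfloor$. For each $\ell\in L_k$, say of length $s$, and each $t=1,2,4,\ldots,2^{h_s-1}$, provide $2^s-1$ slots. Fill each of these with $u_\ell[t]$ or $v_\ell[t]$, and let $\rho$ be the direct sum of all the slots in a fixed order. The length of $\rho$ does not depend on the filling. It is at most $CT$, where $C$ does not depend on the $b_s$.

Let $\rho_0$ be the filling that uses only the $u_\ell[t]$. Let $d_\ell$ be the sum of $t^s$ over the slots of $\ell$ filled with $v_\ell[t]$. By expansion in base $2^s$, it can be any integer in $[0,2^{sh_s})$. We have
$$
X_\ell(\rho)=X_\ell(\rho_0)+d_\ell+E_\ell,
$$
where $E_\ell$ depends only on the slots of shorter Lyndon permutations. Thus $E_\ell=0$ if $s=2$. For $s>2$, those slots hold $O(b_{s-1}T)$ entries, so $E_\ell=O(b_{s-1}T^s)$. Choose $b_{k-1},\ldots,b_2$ in turn so small that $|E_\ell|\le2^{sh_s}/8$ for all $\ell$.

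Put $y_1=|\rho_0|$ and $y_\ell=X_\ell(\rho_0)+2^{sh_s}/2$. Any targets within $2^{sh_s}/4$ of the $y_\ell$ can now be met by choosing the $d_\ell$ in order of increasing length.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hasse}]
For $x\in G_k$ with $x_1>0$, we form $\hat x$ using $n=x_1$. We first note that the set of vectors $\hat x$ attained in $S_n$ converges to $F_k$ in the Hausdorff metric. These vectors lie within $o(1)$ of $F_k$ by compactness. Conversely, approximate a point of $F_k$ using a long permutation $u$. Extend $u[\lfloor n/|u|\rfloor]$ to length $n$ by adding an increasing direct summand. The normalized counts of the result differ from those of $u$ by $O(1/|u|+|u|/n)$. Compactness of $F_k$ makes the approximation uniform.

By Lemma~\ref{poly}, profiles correspond to attained vectors. Since $F_k$ is compact, the volumes of its shrinking neighborhoods tend to $\vol F_k$. So $S_n$ has at most $(\vol F_k+o(1))n^{D_k}$ profiles. On the other hand, Lemma~\ref{box} gives at least a constant times $T^{D_k}$ profiles in a single length at most $CT$. Hence $\vol F_k>0$.

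Fix a small $\alpha>0$. Take $y$ from Lemma~\ref{box} with $T=\alpha n$, and put $n'=n-y_1$. Since $y$ is attained, $y_\ell=O((\alpha n)^{|\ell|})$. We claim that if $g\in G_k$ has $g_1=n'$ and $\hat g$ is within $1/n$ of $F_k$, then $g*y$ is attained, provided $n$ is large.

To see this, choose an attained $x$ with $x_1=n'$ and $\hat x-\hat g=o(1)$, and put $y'=x^{-1}*g*y$. Then $y'_1=y_1$. By Lemma~\ref{group}, $y'_\ell-y_\ell$ is a polynomial in $x,g,y$ of weighted degree at most $|\ell|$ that vanishes when $x=g$. So it is $o(n^{|\ell|})$, uniformly in $g$. By Lemma~\ref{box}, $y'$ is attained. A direct sum then attains $x*y'=g*y$, which proves the claim.

For (a), let $x_1=n$ and $\hat x\in B$. The element $g=x*y^{-1}$ has $g_1=n'$ and $\hat g=\hat x+O(\alpha)$. For small $\alpha$ this lies in $F_k$, so the claim shows that $x$ is attained.

For (b), round down the coordinates of the points $(z_\ell n'^{|\ell|})_\ell$ with $z\in F_k$. This yields at least $n'^{D_k}\vol F_k$ vectors $g$ to which the claim applies, and the products $g*y$ are distinct. So $S_n$ has at least $(1-C\alpha)^{D_k}n^{D_k}\vol F_k$ profiles. Letting $\alpha\to0$ completes the proof.
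\end{proof}

\end{document}
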